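\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{cor}[twr]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pmin}{\mathcal{P}_{\min}}
\newcommand{\LY}{\mathcal{L}_Y(X,Y)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The generic dimension of the set of minimal projections]{On the generic dimension of the set of minimal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an arbitrary $n$-dimensional real normed space and let $2 \leq k \leq n-1$. We prove that for almost every $k$-dimensional subspace $Y \subseteq X$, the set of minimal projections onto $Y$ has dimension at most $(k-2)(n-k-1)$. For all $n$ and $k$ this value is attained on an open set of subspaces of a suitable polyhedral space. Consequently, minimal projections are generically unique in every $n$-dimensional space if and only if $k \in \{1,2,n-1\}$. The best previous estimate, due to Kobos and Lewicki, was $(k-1)(n-k-1)$ and applied only to polyhedral spaces. We also answer their question on the optimality of that estimate. The main tool is the fact that, for almost every subspace, Chalmers-Metcalf operators commute with differences of minimal projections.
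\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a real normed space of dimension $n$, with unit ball $B_X$ and unit sphere $S_X$, and let $Y \subseteq X$ be a subspace of dimension $1 \leq k \leq n-1$. A \emph{projection} onto $Y$ is a linear map $P: X \to Y$ that fixes every vector of $Y$. The least norm of such a map is the \emph{relative projection constant} $\lambda(Y,X)$, and the projections attaining it are called \emph{minimal}. They form a compact convex set $\Pmin(X,Y)$, whose affine dimension measures the failure of uniqueness.

Uniqueness of minimal projections is a classical topic, for which we refer to the monograph \cite{OL}. A theorem of Odyniec, presented there, gives uniqueness when $n=3$, $k=2$ and $\lambda(Y,X)>1$. Shekhtman and Skrzypek proved uniqueness for two-dimensional subspaces of $L_p$, where $1<p<\infty$ (\cite{SS1}), and showed that it can fail for a three-dimensional subspace of $\ell_p^5$ (\cite{SS2}).

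The study of $\dim \Pmin(X,Y)$ was initiated by Kobos and Lewicki \cite{KL}. They found the largest value of this number over all pairs $Y \subseteq X$: it is $k(n-k)$, and it drops to $k(n-k)-2$ if $\lambda(Y,X)>1$. They then turned to typical subspaces. Suppose that $X$ is \emph{polyhedral}, that is, $B_X$ is a polytope. In their terminology, $Y$ is in \emph{general position} if $\dim(Y+Z)=\min(k+\dim Z,n)$ whenever $Z$ is spanned by vertices of $B_X$ or is an intersection of kernels of vertices of $B_{X^*}$. For such $Y$, and hence on an open and dense subset of the Grassmannian $\Gr(k,n)$, they proved that
\begin{equation}
\label{old}
\dim \Pmin(X,Y) \leq k(n-k)-n+1=(k-1)(n-k-1).
\end{equation}
They asked whether this is optimal for $2 \leq k \leq n-2$. They also suggested that non-uniqueness might be confined to a meagre set of subspaces. For ordinary best approximation this is the case, by a theorem of Zalgaller \cite{Z} that builds on the work of Ewald, Larman and Rogers \cite{ELR}. We know of no later progress on these problems.

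In this paper we determine the optimal generic estimate, with no assumption on the norm. ``Almost every'' refers to the rotation invariant probability measure on $\Gr(k,n)$. For $2 \leq k \leq n-1$ we prove the following.
\begin{enumerate}
\item In every $n$-dimensional real normed space $X$, almost every $k$-dimensional subspace $Y$ satisfies
\begin{equation}
\label{new}
\dim \Pmin(X,Y) \leq (k-2)(n-k-1).
\end{equation}
The exceptional set is also meagre, and if $X$ is polyhedral, then \eqref{new} holds on an open and dense set (Theorem \ref{thmupper}).
\item There is a polyhedral space in which equality holds in \eqref{new} on a non-empty open set of subspaces (Theorem \ref{thmsharp}).
\item There are a polyhedral space and a subspace in general position for which equality holds in \eqref{old} (Theorem \ref{thmgp}).
\end{enumerate}
Thus, for $2 \leq k \leq n-2$, estimate \eqref{old} is optimal under the hypothesis of general position, but it is not optimal as a statement about an open and dense set. Generic uniqueness holds in all normed spaces for $k=1$, $2$ and $n-1$, and it can fail for every other $k$ (Corollary \ref{corunique}). The first failure occurs for $n=5$ and $k=3$.

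As in \cite{KL}, we work with the Chalmers-Metcalf operator, which is recalled in Section \ref{sectprelim}. Instead of counting the pairs that support it, we study its spectrum. In Section \ref{sectgeneric} we show that for almost every $Y$ it commutes with differences of minimal projections, and we prove a lemma on faces of convex bodies by the cap covering method of \cite{ELR}. The upper bound is proved in Section \ref{sectupper}, and the examples are constructed in Section \ref{sectexamples}.

\section{Preliminaries on the Chalmers-Metcalf operator}
\label{sectprelim}

Throughout, $m=n-k$ and $I$ is the identity. The symbol $|\cdot|$ denotes an auxiliary Euclidean norm on the space in question. For $x \in X$ and $f \in X^*$, we write $x \otimes f$ for the operator $v \mapsto f(v)x$. Composition is denoted by juxtaposition, so that $fT=f \circ T$, and $[S,T]=ST-TS$. The operators from $X$ to $Y$ that vanish on $Y$ form the $km$-dimensional space $\LY=Y \otimes Y^{\perp}$. When $Y$ is fixed, we put $\lambda=\lambda(Y,X)$ and
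$$D=\lin\{P-R: \ P,R \in \Pmin(X,Y)\} \subseteq \LY,$$
so that $\dim D=\dim \Pmin(X,Y)$. If $P$ lies in the relative interior of $\Pmin(X,Y)$, then $P+L$ is minimal for all small $L \in D$.

A \emph{Chalmers-Metcalf operator} for $Y$ is an operator
\begin{equation}
\label{cm}
T=\sum_{i=1}^{l} \alpha_i\, x_i \otimes f_i, \qquad x_i \in S_X, \quad f_i \in S_{X^*}, \quad \alpha_i>0, \quad \sum_{i=1}^l \alpha_i=1,
\end{equation}
such that $T(Y) \subseteq Y$ and $\tr(T|_Y)=\lambda$. By the Hahn-Banach theorem, such an operator exists for every $Y$ (see \cite{CM}, \cite{LS} or \cite[Section 2]{KL}). We do not require $x_i$ and $f_i$ to be extreme points.

We have $\tr(TS)=\sum \alpha_i f_i(Sx_i) \leq \|S\|$ for every operator $S$ on $X$, and $\tr(TP)=\lambda$ for every projection $P$ onto $Y$. It follows that for all $i$
\begin{equation}
\label{norming}
f_i(Px_i)=\lambda \quad (P \in \Pmin(X,Y)), \qquad f_i(Lx_i)=0 \quad (L \in D).
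\end{equation}
In particular $\|f_i|_Y\|=1$, and if $\lambda>1$, then $x_i \notin Y$.

Let $T_1=T|_Y$ and let $T_2: Y^{\perp} \to Y^{\perp}$ be given by $T_2\varphi=\varphi T$. For $t \in \R$ we put
$$E_t=\ker(T_1-tI) \subseteq Y, \qquad \Phi_t=\ker(T_2-tI) \subseteq Y^{\perp}.$$
Eigenvalues are taken over $\mathbb{C}$ and are counted with algebraic multiplicity. The eigenvalues of $T$ are those of $T_1$ together with those of $T_2$.

\begin{lem}
\label{lemspec}
Suppose that $\lambda>1$ and let $T$ be as in \eqref{cm}.
\begin{enumerate}[(a)]
\item The eigenvalues $t_1,\ldots,t_n$ of $T$ satisfy $\sum |t_j|^2 \leq 1$.
\item At least two eigenvalues of $T_1$ have positive real part. Moreover $\tr T_2<0$, so some eigenvalue of $T_2$ has negative real part.
\item If $\mu<0$ and $E$ is a non-zero subspace of $E_{\mu}$, then
$$\dim \lin\{f_i|_Y: \ f_i|_E \neq 0\} \geq \dim E+2.$$
\end{enumerate}
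\end{lem}

\emph{Proof.} Part (a) is the classical eigenvalue estimate for nuclear operators. The operator $T$ has the same non-zero eigenvalues as the matrix $(\sqrt{\alpha_i\alpha_j}\,f_i(x_j))_{i,j}$. This matrix has Hilbert-Schmidt norm at most $1$, and Schur's inequality applies.

For (b), the eigenvalues of $T_1$ have modulus at most $1$ and their sum is $\lambda>1$. Also, $\tr T_2=\tr T-\lambda \leq 1-\lambda<0$.

For (c), let $J=\{i: f_i|_E \neq 0\}$, take a minimal projection $P$ and consider the operator
$$S=\sum_{i \in J} \alpha_i\, Px_i \otimes f_i|_Y$$
on $Y$. For $y \in E$ we have $Sy=PTy=\mu y$. By \eqref{norming},
$$\|S\| \leq \lambda \sum_{i \in J}\alpha_i=\tr S.$$
So all eigenvalues of $S$ have modulus at most $\tr S$, and one of them is negative. Hence at least two have positive real part. The rank of $S$ is therefore at least $\dim E+2$, which proves (c). \qed

\section{Properties of almost all subspaces}
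\label{sectgeneric}

The first lemma comes from comparing the projection constants of nearby subspaces.

\begin{lem}
\label{lemcomm}
For almost every $Y \in \Gr(k,n)$, we have $TL=LT$ for every Chalmers-Metcalf operator $T$ for $Y$ and every $L \in D$.
\end{lem}

\emph{Proof.} Fix a decomposition $X=Y_0 \oplus Z$ with $\dim Y_0=k$. Let $\mathcal{A}$ be the space of operators that map $Y_0$ into $Z$ and vanish on $Z$. The map $A \mapsto Y_A=(I+A)Y_0$ is a standard chart of $\Gr(k,n)$, and it suffices to work in this chart. The product of any two elements of $\mathcal{A}$ is zero. Hence, for $H=A'-A$, the operator $I+H$ maps $Y_A$ onto $Y_{A'}$ and has inverse $I-H$.

Let $\Omega$ be the set of quadruples $(A,P,R,T)$ such that $P,R \in \Pmin(X,Y_A)$, $T$ is a Chalmers-Metcalf operator for $Y_A$, and $[P-R,T] \neq 0$. We must show that the first coordinates of the points of $\Omega$ form a null set. By the Lindel\"of property, it is enough to do this in a neighbourhood of a given point of $\Omega$.

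Let $N$ be the commutator $[P-R,T]$ at this point, and let $Y$ be the corresponding subspace. Then $N$ is a non-zero element of $\LY$ and $X=Y \oplus Z$. Thus we can find $z \in Z$ and $g \in Z^{\perp}$ with $g(Nz) \neq 0$. As $z \otimes g \in \mathcal{A}$, the functional $\ell(H)=\tr(HN)$ is non-zero on $\mathcal{A}$.

Take two points $(A,P,R,T)$ and $(A',P',R',T')$ of $\Omega$ close to the given one, and put $H=A'-A$. Since $(I+H)P(I-H)$ is a projection onto $Y_{A'}$ and $\tr(T'P) \leq \|P\|$, we get
$$\lambda(Y_{A'},X)=\tr\big(T'(I+H)P(I-H)\big) \leq \lambda(Y_A,X)+\tr(H[P,T'])+O(|H|^2).$$
In the same way
$$\lambda(Y_A,X) \leq \lambda(Y_{A'},X)-\tr(H[R',T])+O(|H|^2),$$
with uniform constants. Adding these inequalities gives
$$\tr\big(H([P,T']-[R',T])\big) \geq -O(|H|^2).$$
If the neighbourhood is small, then $[P,T']-[R',T]$ is close to $N$ and $|H|$ is small. Therefore $\ell(H) \geq -\frac12|\ell||H|$. Interchanging the two points, we obtain
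$$|\ell(A'-A)| \leq \tfrac12|\ell|\,|A'-A|.$$
So the first coordinates of the points of this neighbourhood lie on the graph of a Lipschitz function over $\ker \ell$. Such a graph is a null set. \qed

\medskip
For $u \in S_{X^*}$ let $F(u)=\{p \in B_X: u(p)=1\}$. Denote by $\mathcal{F} \subseteq S_{X^*}$ the set of those $u$ for which $\dim F(u)=n-1$. Let $\mathcal{V} \subseteq S_X$ be the analogous set defined by the faces of $B_{X^*}$. Both sets are at most countable, since distinct $(n-1)$-dimensional faces have disjoint relative interiors, which are open in the unit sphere. For a polyhedral space, $\mathcal{F}$ and $\mathcal{V}$ are the sets of vertices of $B_{X^*}$ and $B_X$.

The next lemma is what allows us to treat arbitrary norms. Its proof adapts the covering by Macbeath regions \cite{M} used in \cite{ELR}. For related results on balls in a convex surface, see \cite{PZ}.

\begin{lem}
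\label{lemfacet}
Let $3 \leq d \leq n-1$. Almost every $V \in \Gr(d,n)$ has the following property. If $u \in S_{X^*}$, $u|_V \neq 0$ and $F(u)$ contains a translate of a neighbourhood of $0$ in $V \cap \ker u$, then $u \in \mathcal{F}$.
\end{lem}

\emph{Proof.} Fix $r \in (0,1)$ and a set $U \subseteq S_{X^*}$ of Euclidean diameter at most $r/2$. Let $\mathcal{B}$ be the set of those $V$ for which there are $u \in U \setminus \mathcal{F}$ and $p \in F(u)$ such that $u|_V$ has Euclidean norm at least $r$ and
\begin{equation}
\label{disc}
p+w \in F(u) \quad \text{ for all } w \in V \cap \ker u \text{ with } |w| \leq r.
\end{equation}
Countably many such sets cover all exceptional subspaces, so it suffices to show that $\mathcal{B}$ is null. Below, $C$ and $c$ denote positive constants that depend only on $X$, the Euclidean structure and $r$.

For $0<\eps<\frac12$ and $u \in S_{X^*}$, consider the cap
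$$K(u,\eps)=\{x \in B_X: \ u(x) \geq 1-2\eps\}.$$
It lies in a slab of width $O(\eps)$. As $\eps \to 0$, its orthogonal projection onto $\ker u$ decreases to that of $F(u)$. Hence $\vol K(u,\eps)=o(\eps)$ if $u \notin \mathcal{F}$.

For $a \in B_X$ let $M(a)=\{w: a \pm w \in B_X\}$. We recall the standard property
\begin{equation}
\label{macbeath}
\left(a+\tfrac12 M(a)\right) \cap \left(a'+\tfrac12 M(a')\right) \neq \emptyset \quad \Longrightarrow \quad M(a) \subseteq 3M(a').
\end{equation}
Indeed, let $z=a+\frac12 w=a'+\frac12 w'$ be a common point and let $v \in M(a)$. Then $z \pm \frac12 v=\frac12(a+w)+\frac12(a \pm v) \in B_X$, and so $a' \pm \frac13 v=\frac23(z \pm \frac12 v)+\frac13(a'-w') \in B_X$.

Now fix $\theta \in (0,1)$. For a given $\eps$, consider all points $a=(1-\eps)p$, where $p \in F(u)$, $u \in U$ and $\vol K(u,\eps) \leq \theta\eps$. For each of them
\begin{equation}
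\label{region}
\eps B_X \subseteq M(a), \qquad |u| \leq \eps \text{ on } M(a), \qquad a+M(a) \subseteq K(u,\eps).
\end{equation}
Choose a maximal family of such points $a_j$, with corresponding functionals $u_j$, for which the sets $a_j+\frac12M(a_j)$ are pairwise disjoint. This family is finite. Write $M_j=M(a_j)$ and $v_j=\vol(M_j)/\eps$. All the caps lie in the shell $\{1-2\eps \leq \|x\| \leq 1\}$, so
$$v_j \leq \theta \qquad \text{and} \qquad \sum_j v_j \leq C.$$

Let $V \in \mathcal{B}$, with $u$ and $p$ as in \eqref{disc}. For all sufficiently small $\eps$, the point $a=(1-\eps)p$ is among those considered. By maximality and \eqref{macbeath}, $M(a) \subseteq 3M_j$ for some $j$. By \eqref{disc}, it follows that $M_j$ contains every $w_0 \in V \cap \ker u$ with $|w_0| \leq r/6$. We claim that
\begin{equation}
\label{event}
u_j|_V \neq 0 \qquad \text{and} \qquad \{w \in V \cap \ker u_j: \ |w| \leq c\} \subseteq M_j.
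\end{equation}
To see this, take $e \in V$ orthogonal to $V \cap \ker u$, with $|e|=1$ and $u(e) \geq r$. Then $u_j(e) \geq r/2$. Write a vector $w \in V \cap \ker u_j$ with $|w| \leq 1$ as $w_0+te$, where $w_0 \in V \cap \ker u$ and $|w_0| \leq 1$. Since $w_0 \in (6/r)M_j$, \eqref{region} gives $|u_j(w_0)| \leq 6\eps/r$, and so $|t| \leq 12\eps/r^2$. By \eqref{region} again, $te \in CM_j$. This proves \eqref{event}.

For a random $V$, the subspace $V \cap \ker u_j$ has the same distribution as the span of $d-1$ independent points, each uniform in the Euclidean ball of radius $c$ in $\ker u_j$. If this span satisfies the inclusion in \eqref{event}, then all these points lie in $M_j$. Moreover $\vol_{n-1}(M_j \cap \ker u_j) \leq Cv_j$, because $M_j$ contains a cone of height at least $\eps/C$ over this section. Thus \eqref{event} has probability at most $Cv_j^{d-1}$. As $d \geq 3$, the set $\mathcal{B}_{\eps}$ of those $V$ that satisfy \eqref{event} for some $j$ has measure at most $C\sum_j v_j^{d-1} \leq C\theta$.

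We have shown that $\mathcal{B} \subseteq \liminf_{h \to \infty} \mathcal{B}_{1/h}$. By Fatou's lemma, the outer measure of $\mathcal{B}$ is at most $C\theta$. Since $\theta$ was arbitrary, the proof is complete. \qed

\medskip
We write $Dx=\{Lx: L \in D\}$ and $fD=\{fL: L \in D\}$. Let us call $Y$ \emph{regular} if the following conditions hold for every Chalmers-Metcalf operator \eqref{cm} for $Y$.
\begin{enumerate}[(R1)]
\item $TL=LT$ for all $L \in D$.
\item The smooth points of $S_X$ that lie in $Y$ are dense in $S_Y$.
\item If $k \geq 3$ and $\dim Dx_i \geq k-1$, then $f_i \in \mathcal{F}$.
\item If $m \geq 3$, $x_i \notin Y$ and $\dim f_iD \geq m-1$, then $x_i \in \mathcal{V}$.
\item If $Z$ is spanned by elements of $\mathcal{F}$, then $Z+Y^{\perp}=X^*$ or $Z \cap Y^{\perp}=\{0\}$. If $Z$ is spanned by elements of $\mathcal{V}$, then $Z+Y=X$ or $Z \cap Y=\{0\}$.
\end{enumerate}

\begin{lem}
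\label{lemreg}
Almost every $Y \in \Gr(k,n)$ is regular.
\end{lem}

\emph{Proof.} Condition (R1) is Lemma \ref{lemcomm}. Condition (R2) follows from Fubini's theorem, because the norm is differentiable almost everywhere. Condition (R5) involves only countably many subspaces $Z$, and each of them excludes a null set.

Let $P$ be in the relative interior of $\Pmin(X,Y)$. If $\dim Dx_i \geq k-1$, then $Dx_i=Y \cap \ker f_i$ by \eqref{norming}. The vectors $(P+L)x_i/\lambda$ belong to $F(f_i)$ for all small $L \in D$, and they cover a translate of a neighbourhood of $0$ in $Y \cap \ker f_i$. So (R3) follows from Lemma \ref{lemfacet} with $V=Y$. Condition (R4) follows in the same way, if we apply that lemma to the space $X^*$, the subspace $V=Y^{\perp}$ and the functionals $f_i(P+L)/\lambda$. \qed

\section{The upper bound in arbitrary normed spaces}
\label{sectupper}

We shall prove \eqref{new} for every regular subspace. We begin with the simplest cases.

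\begin{lem}
\label{lemsmall}
If $Y$ is regular and either $\lambda=1$ or $k=2$, then $D=\{0\}$.
\end{lem}

\emph{Proof.} Suppose that $0 \neq L \in D$, and assume first that $\lambda=1$. Choose a unit vector $y$ in the range of $L$ and $f \in S_{X^*}$ with $f(y)=1$. Then $T=y \otimes f$ is a Chalmers-Metcalf operator. We have $LT=0$ and $TL=y \otimes fL \neq 0$, contrary to (R1).

Now let $\lambda>1$ and $k=2$, and take $T$ as in \eqref{cm}. Both eigenvalues $t_1,t_2$ of $T_1$ have positive real part. If $L$ has rank two, then by (R1) the operator $T_1$ is a quotient of the operator induced by $T$ on $X/Y$. Hence $t_1,t_2$ are also eigenvalues of $T_2$. Lemma \ref{lemspec}(a) then gives
\begin{equation}
\label{twice}
1 \geq 2(|t_1|^2+|t_2|^2) \geq |t_1+t_2|^2>1,
\end{equation}
which is absurd.

So $L=y \otimes \varphi$, and (R1) gives $Ty=ty$ and $\varphi T=t\varphi$ for some $t>0$. Put $J=\{i: \varphi(x_i) \neq 0\}$. Then
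\begin{equation}
\label{phi}
0 \neq t\varphi=\sum_{i \in J}\alpha_i\varphi(x_i)f_i.
\end{equation}
By \eqref{norming}, $f_i(y)=0$ for $i \in J$. Since $k=2$, after changing the signs of some pairs $(x_i,f_i)$ we may assume that all $f_i$ with $i \in J$ have the same restriction $g$ to $Y$. The set $\{v \in S_Y: g(v)=1\}$ contains the non-degenerate segment formed by the vectors $(P+sL)x_i/\lambda$, where $i \in J$, $P$ is in the relative interior of $\Pmin(X,Y)$ and $s$ is small. By (R2), this segment contains a smooth point of $S_X$. Hence all $f_i$ with $i \in J$ coincide. By \eqref{phi}, they are multiples of $\varphi \in Y^{\perp}$, which contradicts $\|f_i|_Y\|=1$. \qed

\medskip
In the next three lemmas we assume that $Y$ is regular, $k \geq 3$ and $\lambda>1$, and we fix $T$ as in \eqref{cm}. By (R1), $D$ is a subspace of
$$\mathcal{C}=\{L \in \LY: \ TL=LT\}.$$
For $\nu \in \R$ we put
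$$D_{\nu}=D \cap (E_{\nu} \otimes \Phi_{\nu}), \qquad \Psi_{\nu}=\{\varphi \in \Phi_{\nu}: \ \varphi(x_i)=0 \text{ whenever } f_i \notin \mathcal{F}\}.$$

\begin{lem}
\label{lemblock}
Let $\nu \neq 0$, $q=\dim E_{\nu}$ and $b=\dim \Phi_{\nu}$.
\begin{enumerate}[(a)]
\item The complexification of $D \cap (Y \otimes \Psi_{\nu})$ contains no operator of rank one.
\item If $q \geq k-1$, then $\dim D_{\nu} \leq \max\{(k-2)b,\ (q-1)(b-1)\}$.
\end{enumerate}
\end{lem}

\emph{Proof.} Suppose that $y \otimes \varphi$ is such an operator, with $y$ and $\varphi$ complex and non-zero. Let $J=\{i: \varphi(x_i) \neq 0\}$ and $Z=\lin\{f_i: i \in J\}$. For $i \in J$ we have $f_i \in \mathcal{F}$ and, by \eqref{norming}, $f_i(y)=0$. All functionals in $Z+Y^{\perp}$ thus vanish at $y$, so $Z+Y^{\perp} \neq X^*$. On the other hand $\nu\varphi=\sum_{i \in J}\alpha_i\varphi(x_i)f_i$, so the real and imaginary parts of $\varphi$ belong to $Z \cap Y^{\perp}$. This contradicts (R5) and proves (a).

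For (b), let $h=b-\dim \Psi_{\nu}$. Choose $h$ indices $i$ with $f_i \notin \mathcal{F}$ such that the equations $\varphi(x_i)=0$ define $\Psi_{\nu}$ in $\Phi_{\nu}$. For these indices $\dim Dx_i \leq k-2$, by (R3). Evaluating the elements of $D_{\nu}$ at the chosen points, we get
$$\dim D_{\nu} \leq (k-2)h+\dim\big(D \cap (E_{\nu} \otimes \Psi_{\nu})\big).$$
If $h=b$, we are done. Otherwise, recall that the complex $q \times b'$ matrices of rank one form a projective variety of dimension $q+b'-2$. By the projective dimension theorem (\cite[Theorem I.7.2]{H}), a linear space of such matrices with no element of rank one has dimension at most $(q-1)(b'-1)$. Taking $b'=b-h$ and using (a), we obtain
$$\dim D_{\nu} \leq (k-2)h+(q-1)(b-h-1) \leq (q-1)(b-1). \qquad \qed$$

We now show that a counterexample to \eqref{new} would have a very special spectrum.

\begin{lem}
\label{lemtwo}
Suppose that $\dim D>(k-2)(m-1)$. Then $T_2$ is diagonalizable and has exactly two distinct eigenvalues $\mu<0<\nu$. The numbers
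$$p=\dim E_{\mu}, \qquad q=\dim E_{\nu}, \qquad s=\dim \Phi_{\mu}, \qquad b=\dim \Phi_{\nu}$$
satisfy $1 \leq p \leq k-2$ and $p+q \geq k-1$. If $q=k-1$, then $\dim D \leq (k-2)b+s$.
\end{lem}

\emph{Proof.} We first check that $T_2$ is not scalar. If $T_2=\mu I$, then $\mu<0$ and $D \subseteq E_{\mu} \otimes Y^{\perp}$. Here $p=\dim E_{\mu} \leq k-2$, by Lemma \ref{lemspec}(b). As $T$ is injective on $E_{\mu}$, some $p$ of the functionals $f_i|_{E_{\mu}}$ are linearly independent. Since $x_i \notin Y$, the corresponding conditions $f_i(Lx_i)=0$ are independent on $E_{\mu} \otimes Y^{\perp}$. Hence $\dim D \leq p(m-1)$, contrary to the assumption.

Let $\kappa$ be the largest geometric multiplicity of a complex eigenvalue of $T_1$. We distinguish three cases.

\smallskip
\emph{Case 1: $\kappa=k$.} Then $T_1=\nu I$ with $\nu=\lambda/k>1/k$, and $D=D_{\nu}$. Put $b=\dim \Phi_{\nu}$ and $s=m-b \geq 1$. Since $(k-2)b \leq (k-2)(m-1)$, Lemma \ref{lemblock}(b) yields
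$$(k-1)(b-1)>(k-2)(b+s-1).$$
This means that $b \geq (k-2)s+2$, so $b \geq k$ and $b^2/s>k(k-2)$. After $b$ copies of $\nu$ are removed, the remaining $s$ eigenvalues of $T_2$ have sum less than $-b\nu$, because $\tr T_2<0$. Lemma \ref{lemspec}(a) and the Cauchy-Schwarz inequality give
$$1 \geq \left(k+b+\frac{b^2}{s}\right)\nu^2>\frac{2k+k(k-2)}{k^2}=1.$$
So this case cannot occur.

\smallskip
\emph{Case 2: $\kappa=k-1$.} The eigenvalue $\nu$ of geometric multiplicity $k-1$ is real, since $2(k-1)>k$. It is positive by Lemma \ref{lemspec}(b). The range of $T_1-\nu I$ is a line, spanned by a vector $y$ with $Ty=\mu y$ for some real $\mu$. Put $b=\dim \Phi_{\nu}$ and consider the map
$$D \ni L \mapsto (T-\nu I)L=L(T-\nu I).$$
Its kernel is $D_{\nu}$, which has dimension at most $(k-2)b$ by Lemma \ref{lemblock}(b). Its values commute with $T$, so they have the form $y \otimes \varphi$ with $\varphi \in \Phi_{\mu} \cap \ran(T_2-\nu I)$. Therefore
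\begin{equation}
\label{case2}
\dim D \leq (k-2)b+\dim\big(\Phi_{\mu} \cap \ran(T_2-\nu I)\big).
\end{equation}
The range of $T_2-\nu I$ has dimension $m-b \geq 1$. If it were not contained in $\Phi_{\mu}$, we would get $\dim D \leq (k-2)b+m-b-1 \leq (k-2)(m-1)$. Hence $(T_2-\mu I)(T_2-\nu I)=0$, and $\mu<0$ by Lemma \ref{lemspec}(b). Both eigenvalues occur, as $T_2$ is not scalar. We have $p=1$ and $q=k-1$, and \eqref{case2} is the last assertion of the lemma.

\smallskip
\emph{Case 3: $\kappa \leq k-2$.} For $\sigma=(t,j) \in \mathbb{C} \times \{1,2,\ldots\}$, let $a_{\sigma}$ and $b_{\sigma}$ be the numbers of Jordan blocks with eigenvalue $t$ and size at least $j$ in $T_1$ and $T_2$, respectively. Then $\sum a_{\sigma}=k$, $\sum b_{\sigma}=m$ and $a_{\sigma} \leq k-2$. The classical formula for the dimension of a space of intertwining operators (\cite[Chapter VIII]{G}) reads
$$\dim \mathcal{C}=\sum_{\sigma} a_{\sigma}b_{\sigma}.$$
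Call $\sigma$ \emph{active} if $b_{\sigma} \geq 1$. There are at least two active pairs, as $T_2$ is not scalar. For distinct active $\sigma$ and $\tau$ we have
$$(k-2)(m-1)<\dim \mathcal{C} \leq a_{\sigma}+a_{\tau}+(k-2)(m-2).$$
Thus $a_{\sigma}+a_{\tau} \geq k-1$, and in particular $a_{\sigma} \geq 1$ for every active $\sigma$.

If there are at least three active pairs, then $2k \geq 3(k-1)$. So $k=3$, and the active pairs are exactly the three pairs with $a_{\sigma}=1$. Then every eigenvalue of $T_1$ occurs in $T_2$ with at least the same multiplicity, and one of them has negative real part. The other two satisfy $|t_1+t_2|>1$, which leads again to \eqref{twice}.

Hence there are exactly two active pairs. One of them is $(\mu,1)$ with $\operatorname{Re}\mu<0$. Since $a_{\sigma}+a_{\tau} \geq k-1$ and two eigenvalues of $T_1$ have positive real part, the other is $(\nu,1)$ with $\operatorname{Re}\nu>0$. The set of active pairs is invariant under conjugation, so $\mu$ and $\nu$ are real. All assertions follow, and here $q \leq k-2$. \qed

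\begin{lem}
\label{lemmain}
We have $\dim D \leq (k-2)(m-1)$.
\end{lem}

\emph{Proof.} Assume the opposite and use the notation of Lemma \ref{lemtwo}. Then $s,b \geq 1$, $s+b=m$ and
$$\mathcal{C}=(E_{\mu} \otimes \Phi_{\mu}) \oplus (E_{\nu} \otimes \Phi_{\nu}).$$
Let $\rho$ be the codimension of $D$ in $\mathcal{C}$. The functionals $\ell_i(L)=f_i(Lx_i)$ on $\mathcal{C}$ vanish on $D$, so they span a space of dimension at most $\rho$. For $t \in \{\mu,\nu\}$, the restriction $\ell_i^t$ of $\ell_i$ to $E_t \otimes \Phi_t$ is the tensor product of $f_i|_{E_t}$ and $x_i|_{\Phi_t}$, where $x_i$ is regarded as a functional on $X^*$. Since $x_i \notin Y$, it cannot vanish on both $\Phi_{\mu}$ and $\Phi_{\nu}$.

\smallskip
\emph{Step 1: $\rho \geq p+q-k+2$.} Suppose that $\rho \leq p+q-k+1$, and note that this bound is $0$ or $1$.

Assume first that $\ell_i^{\mu}=0$ for all $i$. If $f_i|_{E_{\mu}} \neq 0$, then $x_i|_{\Phi_{\mu}}=0$, and so $x_i|_{\Phi_{\nu}} \neq 0$. For these indices, the restrictions $f_i|_{E_{\nu}}$ therefore span a space of dimension at most $\rho$. So the functionals $f_i|_Y$ span a space of dimension at most $\rho+k-q \leq p+1$. This contradicts Lemma \ref{lemspec}(c) for $E=E_{\mu}$.

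We may thus assume that $\ell_1^{\mu} \neq 0$. Then $\rho=1$, $p+q=k$, $D=\ker \ell_1$, and every $\ell_i$ is a multiple of $\ell_1$.

If $p \geq 2$, let $E=E_{\mu} \cap \ker f_1$, a subspace of dimension $p-1 \geq 1$. Every $\ell_i$ vanishes on $E \otimes \Phi_{\mu}$. Hence, if $f_i|_E \neq 0$, then $x_i|_{\Phi_{\mu}}=0$. This gives $\ell_i^{\mu}=0$, so $\ell_i=0$, and consequently $f_i|_{E_{\nu}}=0$. These functionals $f_i|_Y$ span a space of dimension at most $k-q=\dim E+1$, again contrary to Lemma \ref{lemspec}(c).

If $p=1$, then $q=k-1 \geq 2$. Since $\ell_1^{\mu} \neq 0$, the projection of $D$ to the summand $E_{\nu} \otimes \Phi_{\nu}$ is onto. Whenever $x_i|_{\Phi_{\nu}} \neq 0$, we thus have $\dim Dx_i \geq k-1$, and $f_i \in \mathcal{F}$ by (R3). This means that $\Psi_{\nu}=\Phi_{\nu}$. Take non-zero $y \in E_{\nu} \cap \ker f_1$ and $\varphi \in \Phi_{\nu}$. Then $y \otimes \varphi \in \ker \ell_1=D$, contrary to Lemma \ref{lemblock}(a). This completes Step 1.

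\smallskip
\emph{Step 2: restrictions on the dimensions.} By Step 1,
$$\dim D=ps+qb-\rho \leq p(s-1)+q(b-1)+k-2.$$
If $q \leq k-2$ or $b=1$, the right-hand side is at most $(k-2)(m-1)$. Hence $q=k-1$, $p=1$ and $b \geq 2$.

From $(k-1)\nu+\mu=\lambda>1$ we get $\nu>1/(k-1)$. As an eigenvalue of $T$, the number $\nu$ has multiplicity $k-1+b \geq k+1$. Lemma \ref{lemspec}(a) gives $k+1<(k-1)^2$, so $k \geq 4$. By Lemma \ref{lemtwo},
$$(k-2)(b+s-1)<\dim D \leq (k-2)b+s,$$
which now forces $s=1$ and $\dim D=(k-2)b+1$. So $\rho=b$ and $m=b+1 \geq 3$. Finally,
$$b\nu+\mu=\tr T_2<0<\tr T_1=(k-1)\nu+\mu,$$
and therefore $\rho=b<k-1$.

\smallskip
\emph{Step 3: the contradiction.} Let $W \subseteq X$ be the annihilator of $\Phi_{\nu}$. It is a proper subspace of dimension $k+1$ and it contains $Y$. Let $J$ be the set of indices $i$ for which there is $z_i \in X \setminus W$ with $f_i(Lz_i)=0$ for all $L \in D$.

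Suppose that $k-1$ of the restrictions $f_i|_{E_{\nu}}$, $i \in J$, are linearly independent. Then the corresponding functionals $L \mapsto f_i(Lz_i)$ are independent on $E_{\nu} \otimes \Phi_{\nu}$, and they vanish on $D$. This is impossible, as $\rho<k-1$. Hence there is a non-zero $y \in E_{\nu}$ with $f_i(y)=0$ for all $i \in J$.

For $i \notin J$, the annihilator of $f_iD$ in $X$ is contained in $W$ and contains both $Y$ and $x_i$. So it equals $W$. Thus $x_i \in W$ and $\dim f_iD=m-1$, and (R4) gives $x_i \in \mathcal{V}$. The space $Z=\lin\{x_i: i \notin J\}$ satisfies $Z+Y \subseteq W \neq X$, while
$$0 \neq \nu y=Ty=\sum_{i \notin J}\alpha_if_i(y)x_i \in Z \cap Y.$$
This contradicts (R5). \qed

\medskip
We can now prove the main result.

\begin{twr}
\label{thmupper}
Let $X$ be an $n$-dimensional real normed space and let $2 \leq k \leq n-1$. The set of subspaces $Y \in \Gr(k,n)$ with
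$$\dim \Pmin(X,Y)>(k-2)(n-k-1)$$
has measure zero and is meagre. If $X$ is polyhedral, then this set is nowhere dense. For $k=1$, the same is true of the set of $Y$ with $\dim \Pmin(X,Y)>0$.
\end{twr}

\emph{Proof.} The set is null by Lemmas \ref{lemreg}, \ref{lemsmall} and \ref{lemmain}. For $k=1$ we use the fact that $\lambda=1$.

Conjugating projections by $I+H$, as in the proof of Lemma \ref{lemcomm}, shows that $\lambda(Y,X)$ is continuous in $Y$. Hence a limit of minimal projections onto convergent subspaces is a minimal projection onto the limit subspace. For fixed $d,h \geq 1$, consider the subspaces that admit minimal projections $P_0,\ldots,P_d$ such that the Gram determinant of $P_1-P_0,\ldots,P_d-P_0$ is at least $1/h$. By compactness they form a closed set. So the exceptional set is a countable union of closed null sets, and it is meagre.

If $X$ is polyhedral, then the exceptional set is semialgebraic by the Tarski-Seidenberg theorem. A semialgebraic null subset of $\Gr(k,n)$ has dimension less than $k(n-k)$, and so does its closure (see \cite[Chapter 2]{BCR}). Hence it is nowhere dense. \qed

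\section{Optimality of the estimates in polyhedral norms}
\label{sectexamples}

Both examples rely on a lemma that builds a norm with prescribed norming pairs.

\begin{lem}
\label{lembuild}
Let $P_0$ be a projection of $\R^n$ onto a $k$-dimensional subspace $Y_0$ and let $c_0>1$. Let $A \subseteq \R^n$ and $G \subseteq (\R^n)^*$ be finite sets such that $G$ separates the points of $Y_0$ and
$$|f(x)| \leq 1, \qquad -c_0<f(P_0x) \leq c_0 \qquad \text{for all } (x,f) \in A \times G.$$
Let $(x_1,f_1),\ldots,(x_N,f_N)$ be all the pairs in $A \times G$ with $f(P_0x)=c_0$. For $Y \in \Gr(k,n)$ define
$$\Theta_Y: Y \otimes Y^{\perp} \to \R^N, \qquad \Theta_Y(L)=\big(f_i(Lx_i)\big)_{i=1}^N.$$
Assume that the range of $\Theta_{Y_0}$ is a hyperplane orthogonal to a vector with positive coordinates. Then there is a polyhedral space $X=(\R^n,\|\cdot\|)$ such that
$$\dim \Pmin(X,Y)=k(n-k)-N+1$$
for every $Y$ sufficiently close to $Y_0$ for which $\Theta_Y$ is not onto.
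\end{lem}

\emph{Proof.} Fix $1<c_1<c_2<c_0$. For $\delta>0$, the set
$$K=\{x: \ |f(x)| \leq 1 \text{ for all } f \in G, \ \|x-P_0x\|_{\infty} \leq \delta\}$$
is a bounded symmetric polytope with non-empty interior. We take $\delta$ so small that $|f(P_0x)| \leq c_1$ for $x \in K$ and $f \in G$. Then $P_0K \subseteq c_1K$. Define $X$ by
$$B_X=\conv(K \cup A \cup (-A)).$$
The elements of $A$ and $G$ have norm at most $1$.

Let $P$ be an operator close to $P_0$ for which all the numbers $f_i(Px_i)$ have a common value $c$. Then $c \geq c_2$ and $PK \subseteq c_2K$. For $x \in A$ and $f \in G$ we have $|f(Px)| \leq c$, and $Px-P_0Px$ is close to $0$. Hence $Px \in cK$. Altogether,
\begin{equation}
\label{normP}
\|P\|=c.
\end{equation}

Now let $Y$ tend to $Y_0$ through subspaces for which $\Theta_Y$ is not onto. In a chart of the Grassmannian, $\Theta_Y$ is represented by a matrix depending continuously on $Y$. By semicontinuity its rank is $N-1$ near $Y_0$. So its range is orthogonal to a positive vector $\alpha=\alpha(Y)$ with sum of coordinates $1$, and its pseudoinverse stays bounded. The number $c=\sum \alpha_if_i(Px_i)$ is the same for all projections $P$ onto $Y$. Therefore $\lambda(Y,X) \geq c$.

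Choose projections $\widetilde P_Y$ onto $Y$ that converge to $P_0$. The vector $(c-f_i(\widetilde P_Yx_i))_i$ belongs to the range of $\Theta_Y$ and tends to $0$. Adding a small preimage of it to $\widetilde P_Y$, we get a projection $P_Y$ onto $Y$, close to $P_0$, with $f_i(P_Yx_i)=c$ for all $i$. By \eqref{normP}, $\lambda(Y,X)=c$, and $P_Y+L$ is minimal for all small $L \in \ker \Theta_Y$. Conversely, since $\alpha$ is positive, every minimal projection $P$ satisfies $f_i(Px_i)=c$ for all $i$. Hence $D=\ker \Theta_Y$, which has the required dimension. \qed

\begin{twr}
\label{thmsharp}
For all $2 \leq k \leq n-1$ there are an $n$-dimensional polyhedral space $X$ and a non-empty open subset of $\Gr(k,n)$ on which
$$\dim \Pmin(X,Y)=(k-2)(n-k-1).$$
\end{twr}

\emph{Proof.} If $k=2$ or $m=1$, then any polyhedral space will do, by Theorem \ref{thmupper}. Let $k \geq 3$ and $m \geq 2$. We start from the classical minimal projection of norm $\frac43$ onto a plane in $\ell_{\infty}^3$, and we split its norming points and functionals into simplices.

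Write the points of $\R^n=\R^3 \times \R^{k-2} \times \R^{m-1}$ as $(t,u,v)$, let $\mathbf{1}=(1,1,1)$ and put
$$Y_0=\{(t,u,0): \ t_1+t_2+t_3=0\}, \qquad P_0(t,u,v)=\left(t-\tfrac{t_1+t_2+t_3}{3}\mathbf{1},\,u,\,0\right).$$
Let $v_1,\ldots,v_m \in \R^{m-1}$ and $w_1,\ldots,w_{k-1} \in \R^{k-2}$ be the vertices of full-dimensional simplices with centroid $0$. Put $\xi_j=2e_j-\mathbf{1} \in \R^3$. Let $A$ consist of the points
$$a_{1,i}=(\xi_1,0,v_i), \quad a_{2,i}=(\xi_2,0,v_i) \quad (1 \leq i \leq m), \qquad a_3=(\xi_3,0,0),$$
and let $G$ consist of the functionals
$$g_1=t_1, \qquad g_2=t_2, \qquad g_{3,h}=t_3+\langle w_h,u \rangle \quad (1 \leq h \leq k-1).$$
The set $G$ separates the points of $Y_0$, and $|f(x)|=1$ on $A \times G$. The value $f(P_0x)$ equals $c_0=\frac43$ for the $N=2m+k-1$ pairs
$$(a_{1,i},g_1), \qquad (a_{2,i},g_2), \qquad (a_3,g_{3,h}),$$
and it equals $-\frac23$ for all other pairs.

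For every $Y$ near $Y_0$, the kernel of $\Theta_Y$ contains the space
$$\{L \in Y \otimes Y^{\perp}: \ La_3=0, \ g_1L=g_2L=0\},$$
which has dimension $(k-2)(m-1)=km-N+1$. Hence $\Theta_Y$ is not onto.

For $Y=Y_0$ the kernel is equal to this space. Indeed, let $\Theta_{Y_0}(L)=0$. For fixed $j \in \{1,2\}$ the points $a_{j,i}$ span $\R^n/Y_0$, so $g_1L=g_2L=0$. Then $La_3$ has the form $(0,u,0)$, with $\langle w_h,u \rangle=0$ for all $h$, and so $La_3=0$. Thus the range of $\Theta_{Y_0}$ is a hyperplane.

Finally, the points $(\xi_j,0,0)$, $j=1,2,3$, are congruent modulo $Y_0$. So every $L \in Y_0 \otimes Y_0^{\perp}$ maps them to one and the same vector $(t,u,0) \in Y_0$, and
$$\frac1m\sum_{i=1}^m \big(g_1(La_{1,i})+g_2(La_{2,i})\big)+\frac{1}{k-1}\sum_{h=1}^{k-1} g_{3,h}(La_3)=t_1+t_2+t_3=0.$$
The hyperplane therefore has a positive normal vector, and Lemma \ref{lembuild} applies to all $Y$ near $Y_0$. \qed

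\medskip
Theorems \ref{thmupper} and \ref{thmsharp} settle the problem of generic uniqueness.

\begin{cor}
\label{corunique}
Let $1 \leq k \leq n-1$. If $k \in \{1,2,n-1\}$, then in every $n$-dimensional real normed space the minimal projection onto a $k$-dimensional subspace is unique outside a meagre null set of subspaces. If $3 \leq k \leq n-2$, then in some $n$-dimensional polyhedral space uniqueness fails on a non-empty open subset of $\Gr(k,n)$.
\end{cor}

Our last result shows that regularity cannot be replaced by general position in the sense of \cite{KL}. The proof uses the Gantmacher-Krein idea of applying Perron's theorem to a compound matrix (see \cite[Chapter XIII]{G}).

\begin{twr}
\label{thmgp}
For all $2 \leq k \leq n-1$ there are an $n$-dimensional polyhedral space $X$ and a $k$-dimensional subspace $Y$ in general position such that
$$\dim \Pmin(X,Y)=k(n-k)-n+1.$$
\end{twr}

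\emph{Proof.} Let $U$ be an $n \times k$ matrix whose rows are Euclidean unit vectors and whose $k \times k$ minors are all positive, for example a Vandermonde matrix with increasing nodes and normalized rows. Let $P_0$ be the orthogonal projection onto $Y_0=\ran U$, and let $\Gamma=UU^{T}$. All $k \times k$ minors of $\Gamma$ are positive, its diagonal entries equal $1$, and its other entries have modulus less than $1$.

Any $k$ rows of $U$ are independent, so $e_i \notin Y_0$ and the diagonal of $I-P_0$ is positive. Hence we can choose a small $\delta>0$, and then $c_0>1$, such that
$$M=c_0\big(\Gamma-\delta(I-P_0)\big)$$
has positive $k \times k$ minors and entries of modulus at most $1$. This matrix is invertible, and $MY_0=Y_0$. Let $A=\{x_1,\ldots,x_n\}$ be the set of its columns and let $G=\{f_1,\ldots,f_n\}$ be the set of coordinate functionals. As $P_0M=c_0\Gamma$, the inequalities of Lemma \ref{lembuild} hold, and the distinguished pairs are $(x_i,f_i)$ for $1 \leq i \leq n$.

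A vector $\beta \in \R^n$ is orthogonal to the range of $\Theta_Y$ exactly when $Y$ is invariant under $\sum \beta_i x_i \otimes f_i=M\diag(\beta)$. For $Y=Y_0$ this means that $\diag(\beta)$ preserves $Y_0$. All Pl\"ucker coordinates of $Y_0$ are non-zero, so this forces $\sum_{i \in J}\beta_i$ to be the same for all $k$-element sets $J$. Thus $\beta$ is constant. All assumptions of Lemma \ref{lembuild} are satisfied, and we let $X$ be the resulting space.

For $\alpha \in (0,\infty)^n$, the matrix $\Lambda^k(M\diag(\alpha))$ has positive entries. By Perron's theorem, it has a simple, strictly dominant eigenvalue. The corresponding positive eigenvector $\omega(\alpha)$, normalized to have sum $1$, is a real analytic function of $\alpha$. The eigenvalues of this matrix are the products of $k$ eigenvalues of $M\diag(\alpha)$. So the $k$ eigenvalues of $M\diag(\alpha)$ of largest modulus are separated in modulus from the others, and $\omega(\alpha)$ is the Pl\"ucker vector of the associated real invariant subspace $Y_{\alpha}$. In particular, $\Theta_{Y_{\alpha}}$ is not onto. For $\alpha=(1,\ldots,1)$ we have $Y_{\alpha}=Y_0$, because the Pl\"ucker vector of $Y_0$ is a positive eigenvector. By Lemma \ref{lembuild},
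$$\dim \Pmin(X,Y_{\alpha})=k(n-k)-n+1$$
for all $\alpha$ near $(1,\ldots,1)$.

It remains to achieve general position. Let $\alpha$ tend to the indicator vector of a $k$-element set $J$. The limit of $\Lambda^k(M\diag(\alpha))$ has only one non-zero column, namely the positive vector $x_J=\bigwedge_{i \in J}x_i$. So $\omega(\alpha)$ tends to a non-zero multiple of $x_J$. The vectors $x_J$ form a basis of $\Lambda^k\R^n$, and hence no non-zero linear functional vanishes at all the points $\omega(\alpha)$.

For a subspace $Z$ of dimension $n-k$, the condition $Y_{\alpha} \cap Z=\{0\}$ says that one such functional does not vanish at $\omega(\alpha)$. By analyticity, it holds for an open and dense set of $\alpha$. If $Z$ has another dimension, we enlarge or shrink it to dimension $n-k$, and we conclude that $\dim(Y_{\alpha}+Z)=\min(k+\dim Z,n)$ on an open and dense set of $\alpha$. General position involves finitely many subspaces $Z$, so it holds for some $\alpha$ arbitrarily close to $(1,\ldots,1)$. \qed

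\end{document}
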